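\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Rate of the almost sure decay in a random shear flow]{Rate of the almost sure decay for a passive scalar in a random shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the enhanced dissipation of a passive scalar in the periodic Avellaneda--Majda model, in which the velocity is a homogeneous Gaussian shear flow that is white in time. For a differentiable flow the mean square of the scalar decays at a rate of order $\sqrt{\kappa}$, where $\kappa$ is the diffusivity. We show that the almost sure decay is faster and determine its rate as $\kappa\to0$, including the leading constant. The rate is of order $\sqrt{\kappa\log(1/\kappa)}$ if the spectrum of the flow obeys a power law, and of order $\kappa^{(2-\beta)/(4-\beta)}$ if the spectrum decays like $\exp(-b|n|^\beta)$ with $0<\beta<1$. The constant is given by the optimal cost of approximating a Brownian path by step functions with a penalty on the jumps.
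\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}
In this paper we consider a passive scalar $\theta$ on the torus $\T^2$, $\T=\mathbb{R}/2\pi\Z$, which is advected by a random shear flow:
\begin{align} \label{E:AD}
d\theta+\partial_x\theta\circ dX(t,y)=\kappa\Delta\theta\,dt,\qquad X(t,y)=\sum_{n\neq0}a_nB_n(t)e^{iny}.
\end{align}
Here $\kappa>0$ is the diffusivity, $\circ$ denotes the Stratonovich integral, and $a_n=a_{-n}\geq0$. Also, $B_1,B_2,\dots$ are independent complex Brownian motions with $\E|B_n(t)|^2=t$, and $B_{-n}=\overline{B_n}$. This is the periodic, white-in-time version of the shear model of Avellaneda and Majda \cite{AveMaj90} (see also \cite{Maj93,MajKra99}). We assume that the spectrum is a power law or a stretched exponential, in the sense that one of the following conditions holds:
\begin{align}
\lim_{n\to\infty}\frac{\log a_n}{\log n}&=-\alpha-\frac12\quad\text{with}\quad\alpha>1, \tag{P}\label{E:P}\\
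\lim_{n\to\infty}\frac{\log a_n}{n^\beta}&=-b\quad\text{with}\quad b>0,\ 0<\beta<1. \tag{G}\label{E:G}
\end{align}
The flow has $\alpha$ derivatives in $y$, up to an arbitrarily small loss, in the first case, and it belongs to a Gevrey class in the second. In both cases $\sigma^2=\sum_{n\neq0}n^2a_n^2$ is finite and positive.

For $k\in\Z\setminus\{0\}$, the substitution $\theta=e^{ikx-\kappa k^2t}f(t,y)$ turns \eqref{E:AD} into
\begin{align} \label{E:Mode}
df=\kappa\partial_y^2f\,dt-ikf\circ dX\quad\text{on}\quad\T.
\end{align}
Let $S_k(s,t)$ be the solution operator of \eqref{E:Mode} in $L^2(\T)$. The decay seen in a single realization of the flow is measured by
\begin{align} \label{E:Def_Rate}
\lambda(\kappa,k)=-\lim_{t\to\infty}\frac1t\log\|S_k(0,t)\|,\qquad
\lambda(\kappa,k;f)=-\lim_{t\to\infty}\frac1t\log\|S_k(0,t)f\|.
\end{align}
Both limits exist almost surely (a.s.) and the first one is deterministic (see Section \ref{S:Pre}). Thus $-\lambda(\kappa,k)$ is the top Lyapunov exponent of \eqref{E:Mode}.

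The enhanced dissipation has been studied extensively for deterministic flows (see e.g. \cite{CoKiRyZl08,BedCot17,Wei21}) and for transport noise (see e.g. \cite{GesYar21,CoHaVi25}). For a white-in-time shear flow the moments of the scalar satisfy closed equations, and Bronski and McLaughlin \cite{BroMcL97} related their decay to ground states of Schr\"odinger operators. In our case the second moment is governed by $-2\kappa\partial_y^2+k^2\sum_na_n^2(1-\cos ny)$, whose lowest eigenvalue is asymptotic to $\sigma|k|\sqrt{\kappa}$ by the harmonic approximation. Coti Zelati, Hairer, and Villringer \cite{CoHaVi25} estimated the second moment for stochastic shear flows which need not be homogeneous, and deduced almost sure bounds by a Borel--Cantelli argument. For \eqref{E:Mode} this approach gives $\lambda(\kappa,k)\geq c|k|\sqrt{\kappa}$.

Moments, however, may be dominated by rare realizations. Vanneste \cite{Van06} compared the almost sure rate with the rates of the moments for two sinusoidal random shear flows. By asymptotic methods and simulations he found that they differ, and reported almost sure rates of order $\kappa^{2/3}$ for a random amplitude and $\kappa^{3/8}$ for a random phase. A rigorous determination of such a rate requires a lower bound for a typical solution, and for this one has to exclude cancellations. Even the finiteness of the Lyapunov exponent is a delicate question for parabolic equations without a positivity property. It was proved by Hairer and Rosati \cite{HaiRos23} for a class of linear equations with multiplicative noise and by Hairer, Punshon-Smith, Rosati, and Yoo \cite{HPRY24} for advection by the stochastic Navier--Stokes equations. We refer to \cite{CheChe26,Sta26} for recent work on white-in-time flows. To our knowledge, not even the order of $\lambda(\kappa,k)$ has been determined under \eqref{E:P} or \eqref{E:G}.

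In this paper we obtain its exact asymptotics. Let $\beta\in[0,1)$. For a step function $c$ with nonzero jumps $d_1,\dots,d_j$ we set $J(c)=\sum_i|d_i|^\beta$, which is the number of jumps when $\beta=0$. For a real-valued $w\in C([0,K])$ and a standard real Brownian motion $B$ let
\begin{align} \label{E:Def_Gam}
\cE_K(w)=\inf_c\left\{\int_0^K|w(s)-c(s)|^2\,ds+J(c)\right\},\qquad \Gamma_\beta=\lim_{K\to\infty}\frac{\E\,\cE_K(B)}{K},
\end{align}
where $c$ runs over the step functions on $[0,K]$. The limit exists in $(0,\infty)$ and $\Gamma_0\leq\sqrt{2/3}$ (see Section \ref{S:App}). For $\beta=0$ the expression in braces is the Potts functional of statistics \cite{BKLMW09}, and its minimization for a Brownian path is a problem of free-knot approximation \cite{CrMuRi07}. We can now state our main result.

\begin{theorem} \label{T:Main}
If \eqref{E:P} holds, then
\begin{align} \label{E:Main_P}
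\lambda(\kappa,k)=\left(\frac{\Gamma_0}{2}+o(1)\right)\sigma|k|\sqrt{(\alpha-1)\,\kappa\log\frac{k^2}{\kappa}}\quad\text{as}\quad\frac{\kappa}{k^2}\to0.
\end{align}
If \eqref{E:G} holds, then
\begin{align} \label{E:Main_G}
\lambda(\kappa,k)=\bigl(\Gamma_\beta+o(1)\bigr)(b\sigma^2k^2)^{\frac{2}{4-\beta}}\kappa^{\frac{2-\beta}{4-\beta}}\quad\text{as}\quad\frac{\kappa}{k^2}\to0.
\end{align}
In both cases, every nonzero $f\in L^2(\T)$ satisfies
\begin{align*}
\lambda(\kappa,k)\leq\lambda(\kappa,k;f)\leq(1+o(1))\lambda(\kappa,k)\quad\text{a.s.},
\end{align*}
where $o(1)$ is deterministic and independent of $f$.
\end{theorem}

Hence the ratio of the almost sure rate to the mean square rate tends to infinity. Moreover, the mean square rate depends to leading order only on $\sigma$, whereas the almost sure rate also depends on the tail of the spectrum, and it is larger for a smoother flow. By \eqref{E:Loss} below, the theorem also gives the length scale of the scalar: the time average of $\|\partial_yf\|^2/\|f\|^2$ along a solution is $\lambda(\kappa,k;f)/\kappa$.

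Let us explain the mechanism for $k=1$. Near a point $y$, the large scales of the flow make the wave number of the scalar follow the Brownian motion $-\partial_yX(t,y)$, and diffusion damps the amplitude at the rate $\kappa$ times the square of this wave number. A small-scale mode $a_ne^{iny}$ scatters a very small part of the solution to a wave number shifted by $n$. The scattered part may be damped so much less that it eventually dominates. The solution is a superposition over all sequences of such scatterings, and the largest term comes from the sequence that is optimal for the given Brownian path. This leads to \eqref{E:Def_Gam}, in which the integral is the damping and $J$ is the price of the scatterings.

To prove Theorem \ref{T:Main} we condition on the low modes of the noise and expand the solution into the Wiener chaos of the high modes (see \cite{LeJRai02,LotRoz04} for chaos expansions of passive scalars). The conditional second moment is then a sum of nonnegative terms indexed by the sequences of scatterings. We evaluate these terms by an estimate for a Riccati equation in a complex strip (see Theorem \ref{T:WKB}), and Jensen's inequality gives the lower bound of $\lambda$. The upper bound is more involved, since we must show that a typical solution is not much smaller than its conditional root mean square. Here we use the fact that the high modes are weak, so that the solution is close to a polynomial of low degree in them, and apply the inequality of Carbery and Wright \cite{CarWri01}. The exceptional event is controlled by the Dirichlet quotient, as in the log-convexity method \cite{BarTar73}. We also need that the noise quickly brings a solution with a very large wave number back to lower ones. This principle is taken from \cite{HaiRos23,HPRY24}, and we derive the form that we need from the same small ball estimate. The rough case $\alpha\leq1$ and the exact asymptotics for analytic flows are not treated here (see however Remark \ref{R:Smooth}).

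The paper proceeds as follows. Section \ref{S:Pre} contains notations and basic estimates for \eqref{E:Mode}. In Section \ref{S:Rate} we prove Theorem \ref{T:Main}. The scales are fixed in Section \ref{SS:Set}, the lower bound of the rate is shown in Section \ref{SS:Low}, and the upper bound is shown in Sections \ref{SS:Sec} and \ref{SS:Up}. Two general results which we use there are proved in Section \ref{S:Abst}. Section \ref{S:App} collects properties of the variational problem \eqref{E:Def_Gam}.

\section{Preliminaries} \label{S:Pre}
By Brownian scaling, the change of time $t\mapsto k^2t$ reduces \eqref{E:Mode} in law to the case $k=1$ with diffusivity $\kappa/k^2$. In particular,
\begin{align} \label{E:Scale}
\lambda(\kappa,k)=k^2\lambda(\kappa/k^2,1).
\end{align}
From now on we take $k=1$ and $\kappa\in(0,1)$, and write $S(s,t)$, $\lambda(\kappa)$, and $\lambda(\kappa;f)$.

We equip $\T$ with the normalized measure and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $L^2(\T)$. The Hilbert--Schmidt norm is $\|\cdot\|_{HS}$. Let
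\begin{gather*}
e_n(y)=e^{iny},\quad \hat f(n)=(f,e_n),\quad D=-i\partial_y,\quad\langle D\rangle=(1+D^2)^{1/2},\\
A=\partial_yX,\quad m=\sum_{n\neq0}a_n^2.
\end{gather*}
For an integer $M\geq0$ we write $X=X^\flat+X^\sharp$, where $X^\flat$ consists of the modes $|n|\leq M$, and set $A^\flat=\partial_yX^\flat$. The conditional expectation given $X^\flat$ is denoted by $\E^\sharp$.

For each $y$ the process $\sigma^{-1}A(\cdot,y)$ is a standard Brownian motion. Under either assumption we have $\sum|n|^{2+2r}a_n^2<\infty$ for some $r\in(0,1/2)$. For $l>1/r$,
\begin{align*}
\E\|\langle D\rangle^r(A-A^\flat)(K)\|_{L^l}^l=C_l\Bigl(K\sum_{|n|>M}(1+n^2)^rn^2a_n^2\Bigr)^{l/2}.
\end{align*}
Thus the Sobolev embedding and Doob's inequality show that $A$ is continuous and
\begin{align} \label{E:A_Conv}
\lim_{M\to\infty}A^\flat=A\quad\text{in}\quad L^2\bigl(\Omega;C([0,K]\times\T)\bigr)\quad\text{for each}\quad K>0.
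\end{align}

The It\^o form of \eqref{E:Mode} is $df=-(\kappa D^2+m/2)f\,dt-if\,dX$. By the variational theory (see e.g. \cite{LiuRoc15}) and $\sigma<\infty$, data in $H^j(\T)$, $j=0,1$, give a unique solution with paths in $C([0,\infty);H^j)\cap L^2_{loc}([0,\infty);H^{j+1})$. The function $\varphi=e^{iX}f$ solves $\partial_t\varphi=-\kappa(D-A)^2\varphi$, which is well posed in the sense of forms for every continuous $A$. This defines $S(s,t)$ pathwise as a cocycle of contractions with independent and stationary increments.

For a nonzero solution with $f(0)\in H^1(\T)$ we introduce the Dirichlet quotient $q$ and the loss $\ell$. They are related by the energy identity:
\begin{align} \label{E:Loss}
q(t)=\frac{\|Df(t)\|^2}{\|f(t)\|^2},\qquad \ell(t)=\log\frac{\|f(0)\|}{\|f(t)\|}=\kappa\int_0^tq(s)\,ds.
\end{align}

\begin{lemma} \label{L:Dir}
Let $f(0)\in H^1(\T)$ be nonzero. Then a.s. $f(t)\neq0$ for all $t\geq0$, and
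\begin{align} \label{E:Dir}
\E q(t)\leq q(0)+\sigma^2t,\qquad \bigl(\E\ell(t)^2\bigr)^{1/2}\leq2\kappa t\bigl(q(0)+\sigma^2t\bigr).
\end{align}
\end{lemma}

\begin{proof}
By It\^o's formula and $a_n=a_{-n}$,
\begin{align*}
d\|Df\|^2=\bigl(-2\kappa\|D^2f\|^2+\sigma^2\|f\|^2\bigr)dt-2\,\mathrm{Re}(f\,dA,Df).
\end{align*}
We also have $d\|f\|^2=-2\kappa\|Df\|^2dt$ and $\|Df\|^2\leq\|f\|\|D^2f\|$. Hence, as long as $f\neq0$, we get $dq\leq\sigma^2dt+d\mathcal{M}$ with a local martingale satisfying $d\langle\mathcal{M}\rangle\leq4\sigma^2q\,dt$. The drift of $q^2$ is therefore at most $6\sigma^2q$. For the process stopped when $q+\ell$ reaches a large level, it follows that
\begin{align*}
\E q(t)\leq q(0)+\sigma^2t,\qquad\E q(t)^2\leq3(q(0)+\sigma^2t)^2.
\end{align*}
We send the level to infinity and use \eqref{E:Loss} and Fatou's lemma. This shows that $\ell(t)$ is finite and gives \eqref{E:Dir}.
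\end{proof}

Let $V(s,t)$ be the evolution operator of $\partial_t\varphi=-\kappa(D-A^\flat)^2\varphi$, which is a contraction in $L^2(\T)$. For a finite set $Z=\{(t_i,n_i)\}_{i=1}^j$ with $0<t_1<\dots<t_j<T$ and $n_i\in\Z$ we define
\begin{align*}
V_Z=V(t_j,T)e_{n_j}V(t_{j-1},t_j)\cdots e_{n_1}V(0,t_1),\qquad V_\emptyset=V(0,T),
\end{align*}
where $e_n$ acts by multiplication. We write $\E_Z$ for the expectation when $Z$ is a Poisson point process on $(0,T)\times\{|n|>M\}$ with intensity $a_n^2\,dt$. Its total intensity is $\mu=T\sum_{|n|>M}a_n^2$.

\begin{lemma} \label{L:Chaos}
Let $f\in L^2(\T)$. Conditionally on $X^\flat$, we have $S(0,T)f=\sum_{j\geq0}I_j$ with $I_j$ in the $j$-th Wiener chaos of $X^\sharp$, and
\begin{align} \label{E:Poisson}
\E^\sharp\|I_j\|^2\leq e^{-\mu}\frac{\mu^j}{j!}\|f\|^2,\qquad \E^\sharp\|S(0,T)f\|^2=\E_Z\|V_Zf\|^2.
\end{align}
\end{lemma}

\begin{proof}
The function $\varphi(t)=e^{iX^\flat(t)}S(0,t)f$ satisfies
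\begin{align*}
d\varphi=-\Bigl\{\kappa(D-A^\flat)^2+\frac{\mu}{2T}\Bigr\}\varphi\,dt-i\varphi\,dX^\sharp.
\end{align*}
Since $\sum_{|n|>M}a_n^2\|e_n\varphi\|^2=(\mu/T)\|\varphi\|^2$, the iteration of Duhamel's formula converges in mean square and gives
\begin{align*}
I_j=(-i)^je^{-\mu/2}e^{-iX^\flat(T)}\sum_{|n_1|,\dots,|n_j|>M}\int_{0<t_1<\dots<t_j<T}V_Zf\prod_{i=1}^ja_{n_i}dB_{n_i}(t_i).
\end{align*}
By the It\^o isometry, $\E^\sharp\|I_j\|^2$ is the contribution to $\E_Z\|V_Zf\|^2$ of the configurations with exactly $j$ points. Both assertions follow, since $V_Z$ is a contraction.
\end{proof}

\begin{lemma} \label{L:HS}
We have $\E\|\langle D\rangle S(0,1)\|_{HS}^2\leq C\kappa^{-3/2}$ with $C$ depending only on $\sigma$.
\end{lemma}

\begin{proof}
We use the above expansion with $M=0$ and $T=1$, and the It\^o isometry in $H^1(\T)$. Let $z(t)=\sum_{t_i\leq t}n_i$ and $\bar z=\int_0^1z\,dt$. Then the quantity to be estimated equals
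\begin{align*}
\E_Z\sum_{\xi\in\Z}\bigl\{1+(\xi+z(1))^2\bigr\}\exp\left(-2\kappa\int_0^1(\xi+z(t))^2dt\right).
\end{align*}
The integral is at least $(\xi+\bar z)^2$, so the sum is at most $C\kappa^{-3/2}\{1+(z(1)-\bar z)^2\}$. It remains to note that $\E_Z(z(1)-\bar z)^2\leq\sigma^2$.
\end{proof}

By the subadditive ergodic theorem \cite{Kin68}, the first limit in \eqref{E:Def_Rate} exists a.s. and
\begin{align} \label{E:King}
-\lambda(\kappa)=\inf_{t>0}\frac1t\,\E\log\|S(0,t)\|.
\end{align}
Since $S(0,1)$ is a compact contraction by Lemma \ref{L:HS}, the multiplicative ergodic theorem for compact operators \cite{Rue82} shows that a.s. the second limit exists in $[0,\infty]$ for every $f$. Here one passes from integer to real times by the monotonicity of the norms.

\section{Analysis of the decay rate} \label{S:Rate}

\subsection{Settings and basic results} \label{SS:Set}
We treat the two cases together. We set $\beta=0$ in case \eqref{E:P} and abbreviate $\Gamma_\beta$ to $\Gamma$. For small $\kappa$ we define a large wave number $N$, the price $L$ of one scattering, and a time scale $\tau$ by
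\begin{align*}
\kappa N^4=\sigma^2L,\qquad L=\begin{cases}(\alpha-1)\log N&\text{in case \eqref{E:P}},\\ bN^\beta&\text{in case \eqref{E:G}},\end{cases}\qquad\tau=\frac{N^2}{\sigma^2}.
\end{align*}
Then $\kappa N^2\tau=L$. In view of \eqref{E:Scale}, both \eqref{E:Main_P} and \eqref{E:Main_G} are equivalent to
\begin{align} \label{E:Goal}
\lim_{\kappa\to0}\frac{\lambda(\kappa)}{\kappa N^2}=\Gamma.
\end{align}

Let $\eta\in(0,1/4)$ and $K\geq1$ be parameters independent of $\kappa$. Unless otherwise stated, we take
\begin{align*}
T=K\tau,\qquad M=\lceil N^\gamma\rceil,\qquad\gamma=\begin{cases}1-\eta(\alpha-1)/(2\alpha)&\text{in case \eqref{E:P}},\\ (1-\beta)/2&\text{in case \eqref{E:G}}.\end{cases}
\end{align*}
Since $\beta+\gamma<1$, we have
\begin{align} \label{E:Eps}
M\sqrt{\kappa TL}=\sqrt{K}\,\frac{ML}{N}\to0\quad\text{as}\quad\kappa\to0.
\end{align}
We denote by $C_0\geq1$ a general constant depending only on the sequence $(a_n)$, and in particular not on $\eta$ or $K$. Note that $\log(1/\kappa)\leq C_0L$. Constants denoted by $C$, the terms $o(1)$, and the required smallness of $\kappa$ may depend on all parameters fixed before $\kappa$, but not on the initial data.

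\begin{lemma} \label{L:Mu}
There exists $r>0$ such that, for small $\kappa$,
\begin{align} \label{E:Mu}
\mu\leq T\sum_{|n|>M}a_n^2e^{2(1-\eta)L|n/N|^\beta}\leq\begin{cases}N^{-r}&\text{in case \eqref{E:P}},\\ \exp(-N^r)&\text{in case \eqref{E:G}}.\end{cases}
\end{align}
\end{lemma}

\begin{proof}
In case \eqref{E:P} the middle term is at most
\begin{align*}
N^{2-2\alpha\gamma+2(1-\eta)(\alpha-1)+o(1)}=N^{-\eta(\alpha-1)+o(1)}.
\end{align*}
In case \eqref{E:G} we have $L|n/N|^\beta=b|n|^\beta$, so it is at most $T\sum_{|n|>M}\exp(-\eta b|n|^\beta)$.
\end{proof}

On $[0,K]\times\T$ we define the random fields
\begin{align*}
W(s,y)=\sigma^{-1}A(s,y),\qquad h(s,y)=N^{-1}A^\flat(\tau s,y).
\end{align*}
By Brownian scaling $h$ has the law of $\sigma^{-1}A^\flat$, and $\E\|W\|_\infty\leq C_0\sqrt K$. For every step function $c$ on $[0,T]$ we have
\begin{align} \label{E:Resc}
\kappa\int_0^T\bigl(c(t)-A^\flat(t,y)\bigr)^2dt=L\int_0^K\left(\frac{c(\tau s)}{N}-h(s,y)\right)^2ds.
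\end{align}
Let $\cE_K^-(h)$ and $\cE_K^+(h)$ be the minimum and the maximum of $\cE_K(h(\cdot,y))$ over $y\in\T$. By \eqref{E:A_Conv} and Lemma \ref{L:E_Basic}, the laws of $h$ are tight, the variables $\cE_K^\pm(h)\leq K\|h\|_\infty^2$ are uniformly integrable, and
\begin{align} \label{E:h_Conv}
\lim_{\kappa\to0}\E\,\cE_K^\pm(h)=\E\,\cE_K^\pm(W),\qquad\lim_{\kappa\to0}\E\|h\|_\infty=\E\|W\|_\infty.
\end{align}
Moreover, by Lemma \ref{L:LLN}, there are arbitrarily large $K$ such that
\begin{align} \label{E:K}
(\Gamma-\eta)K\leq\E\,\cE_K^-(W)\leq\E\,\cE_K^+(W)\leq(\Gamma+\eta)K.
\end{align}

We shall also use the identity $e_{-c}(D-A^\flat)e_c=D+c-A^\flat$ for $c\in\Z$. It shows that
\begin{align} \label{E:Conj}
V_Z(e_\xi\psi)=e_{c(T)}U_c(0,T)\psi,\qquad c(t)=\xi+\sum_{t_i\leq t}n_i,
\end{align}
where $U_c(s,t)$ is the evolution operator of $\partial_t\varphi=-\kappa(D+c-A^\flat)^2\varphi$.

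\subsection{Lower bound of the decay rate} \label{SS:Low}

\begin{lemma} \label{L:VZ}
Let $R\geq1$. On the event $\|h\|_\infty\leq R$ we have
\begin{align} \label{E:VZ}
\|V_Ze_\xi\|\leq\exp\Bigl(-L\cE_K^-(h)+L\sum_i|n_i/N|^\beta+o(L)\Bigr)
\end{align}
uniformly in $h$, $Z$, and $\xi\in\Z$.
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{E:Conj}, $v=c-A^\flat$, and $\Lambda=90KR^2L$. Then $\|V_Ze_\xi\|=\|U_c(0,T)1\|$. If $9\kappa\int_0^T\|v\|_\infty^2dt\leq\Lambda$, then Theorem \ref{T:WKB} and \eqref{E:Eps} give
\begin{align*}
|U_c(0,T)1|(y)\leq\exp\left(-\kappa\int_0^Tv(t,y)^2dt+o(L)\right),\quad y\in\T.
\end{align*}
Thus \eqref{E:VZ} follows from \eqref{E:Resc} and \eqref{E:Def_Gam}.

Otherwise, there exists $t_*<T$ such that $9\kappa\int_0^{t_*}\|v\|_\infty^2dt=\Lambda$. Since $\|v(t)\|_\infty\leq|v(t,y)|+2RN$ for all $y$,
\begin{align*}
\kappa\int_0^{t_*}v(t,y)^2dt\geq\frac{\Lambda}{18}-4KR^2L=KR^2L\geq L\cE_K^-(h).
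\end{align*}
We apply Theorem \ref{T:WKB} on $[0,t_*]$ and use $\|U_c(t_*,T)\|\leq1$ to get \eqref{E:VZ} again.
\end{proof}

\begin{theorem} \label{T:Low}
We have $\liminf_{\kappa\to0}\lambda(\kappa)/(\kappa N^2)\geq\Gamma$.
\end{theorem}

\begin{proof}
Since $\|V_Ze_\xi\|\leq1$, we may replace its square by its power $2(1-\eta)$ in \eqref{E:Poisson}. Then \eqref{E:VZ}, the exponential formula for a Poisson process, and \eqref{E:Mu} yield
\begin{align*}
\E^\sharp\|S(0,T)e_\xi\|^2&\leq e^{-2(1-\eta)L\cE_K^-(h)+o(L)}\exp\Bigl(T\sum_{|n|>M}a_n^2\bigl(e^{2(1-\eta)L|n/N|^\beta}-1\bigr)\Bigr)\\
&\leq e^{-2(1-\eta)L\cE_K^-(h)+o(L)}
\end{align*}
on the event $\|h\|_\infty\leq R$. Let
\begin{align*}
Y^2=\|S(0,T)\langle D\rangle^{-1}\|_{HS}^2=\sum_{\xi\in\Z}\frac{\|S(0,T)e_\xi\|^2}{1+\xi^2}.
\end{align*}
We always have $Y\leq2$. Hence the conditional Jensen inequality gives
\begin{align*}
\E\log Y\leq-(1-\eta)L\,\E\bigl[\cE_K^-(h)\mathbf{1}_{\{\|h\|_\infty\leq R\}}\bigr]+o(L).
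\end{align*}
Let $K$ satisfy \eqref{E:K}. By \eqref{E:h_Conv} and the uniform integrability, we can fix $R$ so that the last expectation is at least $(\Gamma-2\eta)K$ for small $\kappa$. Now we write
\begin{align*}
S(0,T+1)=\bigl(S(1,T+1)\langle D\rangle^{-1}\bigr)\bigl(\langle D\rangle S(0,1)\bigr)
\end{align*}
and use the stationarity, Lemma \ref{L:HS}, and \eqref{E:King} to find that
\begin{align*}
(T+1)\lambda(\kappa)\geq(1-\eta)(\Gamma-2\eta)KL-C_0L-o(L).
\end{align*}
We divide by $KL=\kappa N^2T$ and let $\kappa\to0$. Then we let $K\to\infty$ along values satisfying \eqref{E:K}, and finally $\eta\to0$.
\end{proof}

\begin{remark} \label{R:Smooth}
This proof uses only $\sigma>0$ and the upper bound for $a_n$ contained in \eqref{E:P} or \eqref{E:G}. For an analytic flow we may take any $\beta<1$, and get $\lambda(\kappa)\geq\kappa^{1/3+\varepsilon}$ for each $\varepsilon>0$ and small $\kappa$. In particular, the exponent $3/8$ reported in \cite{Van06} is not the asymptotic one for the white-in-time version of the random phase flow, in which only $a_{\pm1}$ are nonzero.
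\end{remark}

\subsection{Estimate for the conditional second moment} \label{SS:Sec}
Next we show that the optimal sequence of scatterings is available to every initial datum whose Dirichlet quotient is at most a power of $1/\kappa$. We fix $p=8/(1-\beta)$. If $\|f\|=1$ and $q=\|Df\|^2$, then $\sum_{|n|\leq2\sqrt q}|\hat f(n)|^2\geq3/4$. Thus there exists $\nu\in\Z$ such that
\begin{align} \label{E:Nu}
|\nu|\leq2\sqrt q,\qquad|\hat f(\nu)|^2\geq\frac{3}{4(4\sqrt q+1)}.
\end{align}

\begin{lemma} \label{L:Second}
Let $\cK$ be a compact subset of $C([0,K]\times\T)$ and $\kappa$ be sufficiently small. If $\|f\|=1$ and $q=\|Df\|^2\leq\kappa^{-p}$, then $\E^\sharp\|S(0,T)f\|^2\geq e^{-2H}$ on the event $h\in\cK$, where
\begin{align} \label{E:H}
H=L\Bigl\{\cE_K^+(h)+C_0\bigl(1+\|h\|_\infty+(q/N^2)^{\beta/2}\bigr)\Bigr\}.
\end{align}
\end{lemma}

\begin{proof}
We fix $\gamma'\in(\beta+\gamma,1)$ and $\beta'\in(\beta/\gamma',1)$, and set $\Xi=\lceil N^{\gamma'}\rceil$. Then $M<\Xi=o(N)$, and both $\Xi^{\beta'}$ and $\Xi/M$ exceed $L$ by a positive power of $N$.

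\textbf{Step 1:} localization. The paths $h(\cdot,y)$ with $h\in\cK$ and $y\in\T$ form a compact subset of $C([0,K])$. For each path we take a step function whose cost in \eqref{E:Def_Gam} is within $1/2$ of the infimum and whose values lie in the range of the path (see Lemma \ref{L:E_Basic}). The same step function is nearly optimal for all nearby paths. By a finite covering and the equicontinuity of $\cK$, we obtain a finite family $\mathcal{C}$ of step functions and a length $\delta_0>0$ with the following property. For each $h\in\cK$ and each arc $I\subset\T$ of length $\delta_0$, there exists $c_*\in\mathcal{C}$ such that
\begin{align} \label{Pf_S:cstar}
|c_*|\leq\|h\|_\infty+1,\qquad\int_0^K\bigl(c_*(s)-h(s,y)\bigr)^2ds+J(c_*)\leq\cE_K^+(h)+1,\quad y\in I.
\end{align}
We fix a finite Gevrey partition of unity on $\T$. Each of its members $\chi$ is supported in such an arc and satisfies $0\leq\chi\leq1$ and $|\hat\chi(n)|\leq C\exp(-|n|^{\beta'})$.

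Let $\nu$ be as in \eqref{E:Nu}. One member $\chi$ satisfies $|(f,\chi e_\nu)|\geq C^{-1}\kappa^{p/4}\geq3\kappa^p$. We fix this $\chi$ and take $c_*$ satisfying \eqref{Pf_S:cstar} on its support. Let $\psi_s=V(0,s)f$. Since $|A^\flat|\leq CN$, $|\partial_yA^\flat|\leq CMN$, and $\nu^2\leq4\kappa^{-p}$,
\begin{align*}
\left|\frac{d}{ds}(\psi_s,\chi e_\nu)\right|\leq\kappa\|(D-A^\flat)^2(\chi e_\nu)\|\leq C\kappa^{1-p}.
\end{align*}
Therefore,
\begin{align} \label{Pf_S:psi}
|(\psi_s,\chi e_\nu)|\geq2\kappa^p,\qquad0<s<\kappa^{2p}.
\end{align}

\textbf{Step 2:} choice of the scatterings. Let $c_*$ have nonzero jumps $d_1,\dots,d_j$ at $0<s_1<\dots<s_j<K$, where $j=0$ is allowed. With $\zeta=1/\log N$ we define
\begin{align*}
Q_i=[\tau s_i,\tau(s_i+\zeta)]\times\{n\in\Z\mid|n-Nd_i|\leq\zeta N\}.
\end{align*}
Since $\mathcal{C}$ is finite, the statements below are uniform in $c_*$. For small $\kappa$, the time intervals of the $Q_i$ are disjoint and contained in $(1,T)$, and $|n|>M$ on $Q_i$. The Poisson intensity of $Q_i$ is $N^{2-2\alpha+o(1)}$ in case \eqref{E:P} and $\exp(-(2b+o(1))|Nd_i|^\beta)$ in case \eqref{E:G}. Hence in both cases
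\begin{align} \label{Pf_S:Int}
\prod_{i=1}^j\Bigl(\zeta\tau\sum_{|n-Nd_i|\leq\zeta N}a_n^2\Bigr)\geq e^{-2L(J(c_*)+1)}.
\end{align}
We choose $\xi\in\Z$ with $|\xi-Nc_*(0)|\leq5\Xi$ and $|\xi-\nu|>2\Xi$. Given $(t_i,n_i)\in Q_i$ and $s\in(0,\kappa^{2p})$, let
\begin{align*}
c(t)=\xi+\sum_{t_i\leq t}n_i,\qquad\varphi=U_c(s,T)^*1.
\end{align*}
Then $|c|\leq CN$, and $c(\tau\,\cdot)/N\to c_*$ in $L^2(0,K)$ uniformly in these choices. The function $\varphi$ is obtained by solving the equation for $U_c$ with the coefficient reversed in time. Thus Theorem \ref{T:WKB} applies with $\Lambda=CL$, by \eqref{E:Eps}. Together with \eqref{E:Resc} and \eqref{Pf_S:cstar}, it shows that $g=\chi/\varphi$ satisfies
\begin{align} \label{Pf_S:g}
\|g\|\leq\exp\bigl(L\{\cE_K^+(h)-J(c_*)+2\}\bigr).
\end{align}
It also shows that $\varphi$ and $1/\varphi$ are holomorphic and bounded by $e^{4\Lambda}$ for $|\mathrm{Im}\,y|\leq1/(2M)$. The $n$-th Fourier coefficient of $1/\varphi$ is then bounded by $e^{4\Lambda-|n|/(2M)}$, and convolution with $\hat\chi$ gives
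\begin{align*}
|\hat g(l)|\leq CMe^{4\Lambda}\Bigl(e^{-|l/2|^{\beta'}}+e^{-|l|/(4M)}\Bigr).
\end{align*}
By the choice of $\Xi$, it follows that $\|\varphi\|_\infty(\sum_{|l|>\Xi}|\hat g(l)|^2)^{1/2}\leq\kappa^p$ for small $\kappa$. We insert $\chi e_\nu=\sum_l\hat g(l)e_{\nu+l}\varphi$ into \eqref{Pf_S:psi}. Since $\|\psi_s\|\leq1$, the terms with $|l|>\Xi$ contribute at most $\kappa^p$. By the Cauchy--Schwarz inequality and \eqref{Pf_S:g}, we obtain
\begin{align} \label{Pf_S:Sum}
\sum_{|l|\leq\Xi}|(\psi_s,e_{\nu+l}\varphi)|^2\geq\kappa^{2p}\exp\bigl(-2L\{\cE_K^+(h)-J(c_*)+2\}\bigr).
\end{align}

\textbf{Step 3:} summation. For $|l|\leq\Xi$ let $n_0=\xi-\nu-l$ and
\begin{align*}
Z=\{(s,n_0),(t_1,n_1),\dots,(t_j,n_j)\}.
\end{align*}
As in \eqref{E:Conj} we have $V_Zf=e_{c(T)}U_c(s,T)(e_{-\nu-l}\psi_s)$, and thus
\begin{align} \label{Pf_S:VZ}
\|V_Zf\|\geq|(V_Zf,e_{c(T)})|=|(\psi_s,e_{\nu+l}\varphi)|.
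\end{align}
Moreover, $M<|n_0|\leq N(\|h\|_\infty+2)+2\sqrt q\leq\kappa^{-p}$. Hence $a_{n_0}\geq\kappa^{p(\alpha+1)}$ in case \eqref{E:P} and $a_{n_0}\geq\exp(-2L|n_0/N|^\beta)$ in case \eqref{E:G}. In both cases
\begin{align} \label{Pf_S:a}
a_{n_0}\geq\exp\Bigl(-C_0L\bigl(1+\|h\|_\infty+(q/N^2)^{\beta/2}\bigr)\Bigr).
\end{align}
We keep only these configurations in \eqref{E:Poisson}. Their probability density is $e^{-\mu}\prod_{i=0}^ja_{n_i}^2$. We first sum over $l$ by using \eqref{Pf_S:Sum}--\eqref{Pf_S:a}, and then integrate over $s$ and $Q_1,\dots,Q_j$ by using \eqref{Pf_S:Int}. The terms $J(c_*)$ cancel, and we get
\begin{align*}
\E^\sharp\|S(0,T)f\|^2\geq e^{-\mu}\kappa^{4p}\exp\Bigl(-2L\Bigl\{\cE_K^+(h)+3+C_0\bigl(1+\|h\|_\infty+(q/N^2)^{\beta/2}\bigr)\Bigr\}\Bigr).
\end{align*}
The lemma follows from $\mu\leq1$ and $\log(1/\kappa)\leq C_0L$.
\end{proof}

\subsection{Upper bound of the decay rate} \label{SS:Up}
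Now we pass from the second moment to the expectation of the logarithm. Let $\widetilde\Gamma=(1+\eta)(\Gamma+2\eta)+\eta$.

\begin{lemma} \label{L:Step}
For each $\eta\in(0,1/4)$ there exists $K\geq1$ such that
\begin{align} \label{E:Step}
\E\ell(T)\leq\kappa T\bigl(\widetilde\Gamma N^2+3\eta\,q(0)\bigr)
\end{align}
for all sufficiently small $\kappa$ and all nonzero $f(0)\in H^1(\T)$.
\end{lemma}

\begin{proof}
We write $f=f(0)$ and $q=q(0)$, and assume $\|f\|=1$. Let $C_0$ be the constant in \eqref{E:H}. Since $\E\|W\|_\infty=O(\sqrt K)$, we can fix $K$ satisfying \eqref{E:K}, and then $\delta\in(0,1)$, so that
\begin{align} \label{Pf_St:Par}
C_0\bigl(3+\E\|W\|_\infty\bigr)\leq\eta K,\qquad2\sqrt{3\delta}\,K\leq\eta.
\end{align}

\textbf{Case 1:} $q\leq\kappa^{-p}$. By the tightness there exists a compact set $\cK$, independent of $\kappa$, such that $\Pb(h\in\cK)\geq1-\delta$. We condition on $X^\flat$ and suppose that $h\in\cK$. By Lemmas \ref{L:Chaos} and \ref{L:Second}, Theorem \ref{T:Small} applies to $S(0,T)f$ with $H$ given by \eqref{E:H}, once we find an integer $d$ satisfying \eqref{E:Small_As}.

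In case \eqref{E:P} we have $L\leq H\leq C\log N$ and $\mu\leq N^{-r}$, so we can take $d$ independent of $\kappa$. In case \eqref{E:G} we have $bN^\beta\leq H\leq N^C$ and take $d=\lceil H/(\log N)^2\rceil$. Then $C_1d\mu/\delta^2\leq\exp(-3(\log N)^2)$ by \eqref{E:Mu}, so the left-hand side of \eqref{E:Small_As} is at most $e^{-3H}\leq\delta e^{-2H}$. In both cases $d\log(C_1d/\delta)=o(H)$. Hence for small $\kappa$ we get
\begin{align*}
\Pb\bigl(\ell(T)>(1+\eta)H\bigr)\leq3\delta.
\end{align*}
On the exceptional event we use the Cauchy--Schwarz inequality, \eqref{E:Dir}, and $\sigma^2T=KN^2$. Then
\begin{align*}
\E\ell(T)\leq(1+\eta)\E H+2\sqrt{3\delta}\,\kappa T(q+KN^2)\leq(1+\eta)\E H+\eta\kappa T(q+N^2).
\end{align*}
Also, by $(q/N^2)^{\beta/2}\leq1+q/N^2$, \eqref{E:h_Conv}, \eqref{E:K}, and \eqref{Pf_St:Par},
\begin{align*}
\E H\leq KL\left(\Gamma+2\eta+\frac{\eta q}{N^2}\right)=\kappa T\bigl\{(\Gamma+2\eta)N^2+\eta q\bigr\}.
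\end{align*}
These two inequalities imply \eqref{E:Step}.

\textbf{Case 2:} $q>\kappa^{-p}$. We show that the Dirichlet quotient drops within the time $t_0=q^{-1/2}$. We use Lemma \ref{L:Chaos} with $M=0$ and with $t_0$ in place of $T$, so that $V$ is the heat semigroup and $\mu=mt_0$. Let $\beta<\beta_1<\beta_2=(1+\beta)/2$ and $\nu$ be as in \eqref{E:Nu}.

If $|\nu|\leq q^{1/4}$, then the empty configuration contributes at least $e^{-\mu-2\kappa}|\hat f(\nu)|^2$ to \eqref{E:Poisson}. If $|\nu|>q^{1/4}$, then we consider the configurations $\{(s,-\nu)\}$ with $s<1/q$. Looking at the zeroth Fourier coefficient, we see that they contribute at least $e^{-\mu-8\kappa}q^{-1}a_\nu^2|\hat f(\nu)|^2$. Since $\log a_n=o(|n|^{\beta_1})$, in either situation
\begin{align*}
\E\|S(0,t_0)f\|^2\geq e^{-2H},\qquad H=q^{\beta_1/2}.
\end{align*}
Let $d=\lceil H\rceil$. Then $d\mu\to0$ as $q\to\infty$, and thus \eqref{E:Small_As} holds for small $\kappa$. By Theorem \ref{T:Small}, with probability at least $1-2\delta$,
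\begin{align*}
\ell(t_0)\leq H+d\log(C_1d/\delta)\leq q^{\beta_2/2}\leq\kappa^2q^{1/2}=\kappa^2t_0q,
\end{align*}
where we used $p=4/(1-\beta_2)$. Hence, by \eqref{E:Dir} and \eqref{Pf_St:Par},
\begin{align*}
\kappa\int_0^{t_0}\E q(s)\,ds=\E\ell(t_0)\leq\kappa^2t_0q+2\sqrt{2\delta}\,\kappa t_0(q+\sigma^2t_0)\leq\eta\kappa t_0q.
\end{align*}
In particular, $\E q(s)\leq\eta q$ for some $s\leq t_0$. The Markov property and \eqref{E:Dir} then give $\E q(t)\leq\eta q+KN^2\leq2\eta q$ for $t_0\leq t\leq T$. Therefore $\E\ell(T)\leq2\eta\kappa Tq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $\eta$, $K$, and $\kappa$ be as in Lemma \ref{L:Step}, and let $f\in H^1(\T)$ be nonzero. The function $\bar q(t)=\E q(t)$ is locally bounded by \eqref{E:Dir}. By \eqref{E:Step} and the Markov property,
\begin{align*}
\frac1T\int_t^{t+T}\bar q(s)\,ds\leq\widetilde\Gamma N^2+3\eta\,\bar q(t),\quad t\geq0.
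\end{align*}
We integrate this over $t\in(0,t_1)$ with $t_1>T$. The left-hand side becomes at least $\int_T^{t_1}\bar q\,ds$, and hence
\begin{align*}
(1-3\eta)\int_0^{t_1}\bar q(s)\,ds\leq\widetilde\Gamma N^2t_1+\int_0^T\bar q(s)\,ds.
\end{align*}
We divide by $t_1$ and let $t_1\to\infty$. Then \eqref{E:Loss} and Fatou's lemma show that
\begin{align*}
\E\lambda(\kappa;f)\leq\lambda_+=\frac{\widetilde\Gamma}{1-3\eta}\kappa N^2
\end{align*}
for every nonzero $f\in H^1(\T)$. Let $\mathcal{F}_t$ be the filtration of $X$. The rate $\lambda(\kappa;f)$ equals the rate of the solution restarted from $S(0,t)f$ at time $t$. Thus the Markov property gives $\E[\lambda(\kappa;f)\,|\,\mathcal{F}_t]\leq\lambda_+$. Letting $t\to\infty$, we get $\lambda(\kappa;f)\leq\lambda_+$ a.s. by the martingale convergence theorem.

If $f\in L^2(\T)$ is nonzero, then for almost every $t>0$ we have $S(0,t)f\in H^1(\T)$ a.s., and $\Pb(S(0,t)f\neq0)\to1$ as $t\to0$. Restarting at such times, we obtain the same bound. Consequently, for small $\kappa$,
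\begin{align*}
\lambda(\kappa)\leq\lambda(\kappa;f)\leq\frac{\widetilde\Gamma}{1-3\eta}\kappa N^2\quad\text{a.s.}
\end{align*}
for every nonzero $f\in L^2(\T)$. Since $\widetilde\Gamma/(1-3\eta)\to\Gamma$ as $\eta\to0$, this and Theorem \ref{T:Low} prove \eqref{E:Goal} and the last assertion of Theorem \ref{T:Main}.
\end{proof}

\section{Abstract results} \label{S:Abst}
The two results of this section are independent of Sections \ref{S:Pre} and \ref{S:Rate}. The first one is deterministic. It states that a coefficient which varies slowly in $y$ may be frozen at each point, even when the solution becomes exponentially small. We write a prime for $\partial_y$.

\begin{theorem} \label{T:WKB}
Let $v(t,y)$ be a real trigonometric polynomial in $y$ of degree at most $M$, where $M\geq1$, with coefficients piecewise continuous in $t\in[0,T]$. Suppose that $\Lambda\geq1$ and
\begin{align*}
9\kappa\int_0^T\|v(t)\|_\infty^2\,dt\leq\Lambda,\qquad\varepsilon=M\sqrt{\kappa T\Lambda}\leq\frac{1}{10}.
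\end{align*}
Let $\varphi$ solve $\partial_t\varphi=-\kappa(D+v)^2\varphi$ with $\varphi(0)=1$. Then $\varphi(T,\cdot)$ is entire. In the strip $|\mathrm{Im}\,y|\leq1/(2M)$ it has no zeros and satisfies $|\varphi'/\varphi|\leq4M\Lambda$. Moreover,
\begin{align} \label{E:WKB}
\left|\log|\varphi(T,y)|+\kappa\int_0^Tv(t,y)^2dt\right|\leq12\varepsilon\Lambda,\quad y\in\T.
\end{align}
\end{theorem}

\begin{proof}
The solution of the equation with coefficient $v(t,\cdot+z)$ depends holomorphically on $z\in\mathbb{C}$ and equals $\varphi(t,\cdot+z)$ for real $z$. Hence $\varphi$ is entire in $y$, and it is continuous and piecewise $C^1$ in $t$. We take $v$ to be right continuous in $t$. Where $\varphi\neq0$, the functions $u=\varphi'/\varphi$ and $w=u+iv$ satisfy
\begin{align} \label{Pf_W:Eq}
\partial_t\log\varphi=\kappa(w'+w^2),\qquad\partial_tu=\kappa u''+2\kappa wu'+F,\quad F=i\kappa(v''+2wv').
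\end{align}
Let $g(t)=3\|v(t)\|_\infty$ and $U=4M\Lambda$. By Bernstein's inequalities, $|\partial_y^jv|\leq M^jg$ for $|\mathrm{Im}\,y|\leq1/M$. The assumptions give
\begin{align} \label{Pf_W:Int}
\kappa\int_0^Tg^2dt\leq\Lambda,\qquad\kappa\int_0^Tg\,dt\leq\frac{\varepsilon}{M},\qquad\kappa TU=\frac{4\varepsilon^2}{M}.
\end{align}
Thus $\rho(t)=M^{-1}-3\kappa\int_0^t(g+U)\,ds$ is at least $1/(2M)$ on $[0,T]$. Let $\Sigma_t$ be the strip $|\mathrm{Im}\,y|\leq\rho(t)$ and $G(t)=\max_{\Sigma_t}|u(t)|$, so that $G(0)=0$.

Suppose that $\varphi(t)$ has no zeros in $\Sigma_t$ and $G(t)\leq U$ for $t<t_*$. For such $t$, Taylor's formula and \eqref{Pf_W:Eq} give
\begin{align*}
u(t+s,y)=\bigl(e^{\kappa s\partial_y^2}u(t)\bigr)\bigl(y+2\kappa s\,w(t,y)\bigr)+sF(t,y)+o(s)\quad\text{as}\quad s\downarrow0,
\end{align*}
uniformly in $y\in\Sigma_t$. If $y\in\Sigma_{t+s}$ and $s$ is small, then $y+2\kappa s\,w(t,y)\in\Sigma_t$, since $|w|\leq g+U$. The heat semigroup is an average of real translations, so it does not increase the maximum of $|u|$ on a strip. Hence the upper right derivative of the continuous function $G$ is at most $\max_{\Sigma_t}|F|$. By \eqref{Pf_W:Int},
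\begin{align} \label{Pf_W:G}
G(t)\leq\kappa\int_0^T\bigl\{M^2g+2Mg(g+U)\bigr\}dt\leq M\varepsilon+2M\Lambda+8\varepsilon M\Lambda\leq3M\Lambda.
\end{align}
On the real axis we have $|u'|\leq2MU$ by Cauchy's estimate, and
\begin{align*}
\partial_t\log\varphi+\kappa v^2=\kappa(u'+iv'+2iuv+u^2).
\end{align*}
Therefore, for real $y$ and $t<t_*$,
\begin{align} \label{Pf_W:Log}
\begin{aligned}
\left|\log\varphi(t,y)+\kappa\int_0^tv^2ds\right|&\leq\kappa\int_0^T(2MU+Mg+2Ug+U^2)\,ds\\
&\leq8\varepsilon^2+\varepsilon+8\varepsilon\Lambda+16\varepsilon^2\Lambda\leq12\varepsilon\Lambda.
\end{aligned}
\end{align}
By \eqref{Pf_W:G} and \eqref{Pf_W:Log}, $|\varphi(t)|$ is bounded below on $\Sigma_t$ uniformly in $t<t_*$. Hence $\varphi(t_*)$ has no zeros in $\Sigma_{t_*}$ and $G(t_*)\leq3M\Lambda<U$. By continuity the above bounds extend to $[0,T]$, and the theorem follows.
\end{proof}

The second result is a small ball estimate for a rapidly convergent chaos expansion. It relies on the following case of \cite[Theorem 8]{CarWri01}. There exists an absolute constant $C_*\geq1$ such that
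\begin{align} \label{E:CW}
\Pb\bigl(|Q|\leq t\,\E|Q|\bigr)\leq C_*d\,t^{1/(2d)},\quad t>0,
\end{align}
for every nonzero real polynomial $Q$ of degree at most $2d$ in finitely many independent standard Gaussian variables. We set $C_1=16eC_*^2$.

\begin{theorem} \label{T:Small}
Let $F=\sum_{j\geq0}I_j$ be the Wiener chaos expansion of a random variable with values in a separable Hilbert space. Suppose that $\E\|I_j\|^2\leq e^{-\mu}\mu^j/j!$ for all $j$ and $\E\|F\|^2\geq e^{-2H}$. If $\delta\in(0,1)$ and an integer $d\geq1$ satisfy
\begin{align} \label{E:Small_As}
\left(\frac{C_1d\mu}{\delta^2}\right)^d\leq\delta e^{-2H},
\end{align}
then $-\log\|F\|\leq H+d\log(C_1d/\delta)$ with probability at least $1-2\delta$.
\end{theorem}

\begin{proof}
Let $F_d=\sum_{j\leq d}I_j$ and $\vartheta=(\delta/(C_*d))^d$. By \eqref{E:Small_As},
\begin{align*}
\E\|F-F_d\|^2\leq\frac{\mu^d}{d!}\leq\left(\frac{e\mu}{d}\right)^d\leq\frac{\delta}{16}\vartheta^2e^{-2H}.
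\end{align*}
Thus $\|F-F_d\|\leq\vartheta e^{-H}/4$ with probability at least $1-\delta$, and $\E\|F_d\|^2\geq e^{-2H}/4$. The inequality \eqref{E:CW} remains valid for $Q=\|F_d\|^2$, since $F_d$ is the mean square limit of polynomials of degree at most $d$ in finitely many Gaussian variables. Using it with $t=\vartheta^2$, we get $\|F_d\|\geq\vartheta e^{-H}/2$ with probability at least $1-\delta$. When both events occur, $\|F\|\geq\vartheta e^{-H}/4\geq e^{-H}(\delta/(C_1d))^d$.
\end{proof}

\section{Appendix: basic properties of the variational problem} \label{S:App}
In this section $\beta\in[0,1)$ is fixed. For an interval $I$ we define $\cE_I(w)$ as in \eqref{E:Def_Gam} with $[0,K]$ replaced by $I$. It does not change when a constant is added to $w$.

\begin{lemma} \label{L:E_Basic}
The infimum in \eqref{E:Def_Gam} may be restricted to step functions with values in the range of $w$. We have
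\begin{align} \label{E:E_Lip}
\cE_K(w)\leq K\|w\|_\infty^2,\qquad\bigl|\cE_K(w)^{1/2}-\cE_K(\tilde w)^{1/2}\bigr|\leq\sqrt K\,\|w-\tilde w\|_\infty,
\end{align}
and $\cE_K(w)>0$ if $w$ is not constant. If $[0,K]$ is divided into intervals $I_1,\dots,I_j$, then
\begin{align} \label{E:E_Add}
\sum_{i=1}^j\cE_{I_i}(w)\leq\cE_K(w)\leq\sum_{i=1}^j\bigl(\cE_{I_i}(w)+1+2\operatorname{osc}_{I_i}w\bigr).
\end{align}
\end{lemma}

\begin{proof}
Truncating $c$ at $\min w$ and $\max w$ increases neither term of the cost. We get \eqref{E:E_Lip} by taking $c=0$ and by Minkowski's inequality. If $\cE_K(w)=0$, then $w$ is an $L^2$ limit of step functions whose total variation tends to zero, and so it is constant. The first inequality of \eqref{E:E_Add} follows by restricting $c$ to each $I_i$. For the second one we join truncated step functions given on the $I_i$. The jump $d$ between $I_i$ and $I_{i+1}$ satisfies $|d|\leq\operatorname{osc}_{I_i}w+\operatorname{osc}_{I_{i+1}}w$, and its cost is at most $1+|d|$.
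\end{proof}

By \eqref{E:E_Add}, the function $K\mapsto\E\,\cE_K(B)$ is superadditive and grows at most linearly. Hence the limit $\Gamma_\beta$ exists and equals $\sup_K\E\,\cE_K(B)/K\in(0,\infty)$. For $\beta=0$, approximating $B$ by its means on intervals of length $l$ gives $\Gamma_0\leq l/6+1/l$. The choice $l=\sqrt6$ yields $\Gamma_0\leq\sqrt{2/3}$.

\begin{lemma} \label{L:LLN}
For each $\eta>0$ there exist arbitrarily large $K$ satisfying \eqref{E:K}.
\end{lemma}

\begin{proof}
Since $\E\operatorname{osc}_{[0,K_0]}B=O(\sqrt{K_0})$, we can fix $K_0$ so that the expectations of
\begin{align*}
\cE_{K_0}(B)\quad\text{and}\quad\cE_{K_0}(B)+1+2\operatorname{osc}_{[0,K_0]}B
\end{align*}
both differ from $\Gamma_\beta K_0$ by at most $\eta K_0/2$. We apply \eqref{E:E_Add} to $w=W(\cdot,y)$ with $K=jK_0$ and intervals of length $K_0$. As functions of $y$, the summands on either side are independent, identically distributed, and integrable random elements of $C(\T)$. Their means are the two expectations above, because $W(\cdot,y)$ is a standard Brownian motion for every $y$. By the law of large numbers in a separable Banach space (see \cite[Chapter 7]{LedTal91}), their averages converge to these constants in $L^1(\Omega;C(\T))$. Thus \eqref{E:K} holds for all large $j$.
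\end{proof}

\end{document}
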